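# A short proof of the Bahadur–Kiefer representation for smoothed quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Pan, Tan and Zhou proved a finite-sample error bound and a Bahadur–Kiefer representation for convolution-smoothed quantile regression in growing dimension. Their proof uses symmetrization, contraction, covering nets, peeling and a maximal inequality obtained by generic chaining. We prove both results at full strength without these tools. The proof applies one lemma twice, first to the loss and then to its gradient. The lemma follows from Jensen's inequality on a ball and Markov's inequality. The argument also removes an iterated logarithm from the error bound, and it justifies the multiplier bootstrap when $p^{8/3}=o(n)$ without a Lipschitz kernel.

## 1. Introduction

### 1.1 Setting

Fix $\tau\in(0,1)$. Let $(x_i,y_i)$, $1\le i\le n$, be independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$, where
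$$y=x^\top\beta^*+\varepsilon,\qquad \mathbb P(\varepsilon\le0\mid x)=\tau .$$
Assume that $\Sigma=\mathbb E\,xx^\top$ is positive definite. Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and put
$$w=\Sigma^{-1/2}x,\qquad m_3=\sup_{|u|=1}\mathbb E|u^\top w|^3 .$$

The following two conditions of [1] are in force throughout.

* **Kernel.** $K$ is a symmetric probability density bounded by $\kappa_u$. We write $\kappa_j=\int|s|^jK(s)\,ds$ and assume $\kappa_2<\infty$.
* **Noise.** Given $x$, the error $\varepsilon$ has an $l_0$-Lipschitz density $f=f(\cdot\mid x)$ with $f(0)\ge\underline f>0$.

The region under the graph of $f$ contains a triangle of area $f(s)^2/l_0$, so $f\le\sqrt{l_0}$. Let $\bar f$ be any almost sure upper bound for $f$.

We use two conditions on the design, each required for all unit vectors $u$ and all $s\ge0$:
$$\text{(SE)}\quad \mathbb P(|u^\top w|\ge\upsilon_0s)\le2e^{-s},\qquad\qquad \text{(SG)}\quad \mathbb P(|u^\top w|\ge\upsilon_1s)\le2e^{-s^2/2}.$$
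Condition (SE) is weaker than its counterpart in [1], which has no factor 2. Integrating the tail gives $\upsilon_0\ge1/2$ and $1\le m_3\le12\upsilon_0^3$. Condition (SG) implies (SE) with $\upsilon_0=2\upsilon_1$, and under (SG) we always make this choice.

For a bandwidth $h>0$, let $K_h(s)=K(s/h)/h$ and $\mathcal K_h(s)=\int_{-\infty}^sK_h$. Let $\rho_\tau(s)=s(\tau-1\{s<0\})$ and $\ell_h=\rho_\tau*K_h$. The estimator $\hat\beta$ is any minimizer of $\sum_i\ell_h(y_i-x_i^\top\beta)$. Put
$$J_h=\mathbb E[K_h(\varepsilon)xx^\top],\qquad J=\mathbb E[f(0\mid x)xx^\top].$$
The Bahadur–Kiefer remainder is
$$R=\Sigma^{-1/2}J_h(\hat\beta-\beta^*)-\frac1n\sum_{i=1}^n\{\tau-\mathcal K_h(-\varepsilon_i)\}w_i .$$
For a confidence parameter $t>0$, write
$$\delta=\sqrt{(p+t)/n}.$$

### 1.2 Previous results

Fernandes, Guerre and Horta [2] studied $\hat\beta$ for fixed $p$ and bounded covariates. He, Pan, Tan and Zhou [1] treat growing $p$ in the bandwidth range
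$$c_1\,\underline f^{-1}m_3^{1/2}\upsilon_0\,\delta\;\le\;h\;\le\;c_2\,\underline f\,m_3^{-1/2}.\tag{1}$$
The constants are implicit in [1], whose proof needs $c_2$ to be small in terms of $l_0$ and the kernel.

Their Theorem 4.1 states that under (SE), with probability at least $1-2e^{-t}$ and an absolute constant $C$,
$$|\Sigma^{1/2}(\hat\beta-\beta^*)|\le\frac C{\underline f}\Big\{\upsilon_0\sqrt{\frac{\log\log(1/h)+p+t}{n}}+l_0\kappa_2h^2\Big\}.\tag{2}$$

Their main result, Theorem 4.2, states that under (SG), with probability at least $1-3e^{-t}$,
$$|R|\le C\Big(\frac{p+t}{n\sqrt h}+h^{3/2}\sqrt{\frac{p+t}n}+h^4\Big),\qquad C=C(\upsilon_1,\kappa_2,\kappa_u,l_0,\bar f,\underline f).\tag{3}$$
With $J$ in place of $J_h$, the bound becomes $C(\delta^2h^{-1/2}+h\delta+h^3)$. Their Theorem 4.3 deduces that linear functionals of $\hat\beta$ are asymptotically normal when $p^{8/3}=o(n)$.

The proof in [1] has two parts.

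* The bound (2) uses symmetrization, the Ledoux–Talagrand contraction principle, a net, a preliminary localization at radius of order $h$, and peeling. A second proof removes the iterated logarithm, but it assumes $\min_{[-1,1]}K>0$ and uses Bousquet's form of Talagrand's inequality.
* The bound (3) uses (2) and Spokoiny's maximal inequality [3, Theorem A.3]. That inequality rests on the generic chaining argument in the supplement to [4].

I know of no simpler proof in the literature. For example, the recent paper [5] largely follows the proof of (3) for its linear expansion. The deterministic expansions in [6] assume Hölder or ratio continuity of the empirical Hessian, which a merely bounded kernel does not provide.

### 1.3 What is new

The contribution is an elementary, self-contained proof of the following theorem, which contains (2) and (3).

**Theorem 1.** *Assume (SE). Let $t,h>0$, put*
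$$r=\frac{1600\,\upsilon_0\delta+2l_0\kappa_2h^2}{\underline f},$$
*and suppose that*
$$l_0(\kappa_1h+m_3r)\le\underline f/2.\tag{4}$$

*(a) With probability at least $1-e^{-t}$, every minimizer satisfies $|\Sigma^{1/2}(\hat\beta-\beta^*)|\le r$.*

*(b) Assume (SG) and put $\eta=\delta/\sqrt h$. With probability at least $1-2e^{-t}$, the conclusion of (a) holds and*
$$|R|\le768\,\upsilon_1^2\,r\Big(\sqrt{\kappa_u\bar f}\;\eta+\kappa_u\eta^2\Big)+\tfrac12l_0m_3r^2.\tag{5}$$

*(c) Fix any $c_1>0$. There is $c_2=c_2(c_1,l_0,\kappa_2)>0$ such that (1) implies (4). Under (1) and (SG), both (3) and its version with $J$ hold on the event in (b).*

Part (a) has no iterated logarithm, no lower bound on $h$, and no positivity condition on the kernel.

Sections 2 and 3 contain the whole proof. They use only calculus, Fubini's theorem, and the inequalities of Jensen, Hölder and Markov. Section 4 derives the Berry–Esseen bounds of [1] and a sharper version of its bootstrap theorem.

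**Sources of the ideas.** Lemma 2 below is a variant of Spokoiny's inequality [3]; what matters here is its short proof and its use for both parts of the theorem. Step 2 of that proof is the PAC-Bayesian treatment of operator norms [7, 8], with uniform measures. Step 3 is the averaging over segments in the classical proof of Morrey's inequality [9, Theorem 9.12]. Controlling random processes by such real-variable inequalities goes back at least to Garsia, Rodemich and Rumsey [10]. Localization by convexity is standard [11], and the estimates for expectations in Section 3.1 are essentially those of [1].

## 2. A maximal inequality

Let $B=\{v\in\mathbb R^p:|v|\le r\}$, where $r>0$ is arbitrary in this section, and let $m\le p$. Let $X,X_1,\dots,X_n$ be i.i.d. Consider jointly measurable functions $\phi(v)=\phi(v,X)\in\mathbb R^m$ and $A(v)=A(v,X)\in\mathbb R^{m\times p}$.

We call $A$ a *derivative* of $\phi$ if $\|A(v)\|$ is bounded on $B$ by an integrable function of $X$, and
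$$\phi(z)-\phi(v)=\int_0^1A\big((1-s)v+sz\big)(z-v)\,ds\qquad(v,z\in B).\tag{6}$$
The function $A$ need not be continuous.

**Lemma 2.** *Let $A$ be a derivative of $\phi$, let $\phi(0)=0$, and let $\sigma,M>0$. Suppose that for each fixed $v\in B$ and $|a|,|b|\le1$, the variable $\xi=a^\top A(v)b$ satisfies*
$$\mathbb E\,\xi^2e^{|\xi|/M}\le\sigma^2.\tag{7}$$
*Then, with probability at least $1-e^{-t}$,*
$$\sup_{v\in B}\Big|\frac1n\sum_{i=1}^n\phi(v,X_i)-\mathbb E\phi(v)\Big|\le48\,r\,(\sigma\delta+M\delta^2).$$

*Proof.* Write $\operatorname{av}_S$ for the Lebesgue average over a set $S$. If $S\subset\Omega$ have finite positive volume and $Z$ is bounded and measurable on $\Omega$, Jensen's inequality gives
$$\operatorname{av}_SZ\le\log\operatorname{av}_Se^Z\le\log\operatorname{av}_\Omega e^Z+\log\frac{\operatorname{vol}\Omega}{\operatorname{vol}S}.\tag{8}$$

Define
$$G(v)=\frac1n\sum_i\phi(v,X_i)-\mathbb E\phi(v),\qquad D(v)=\frac1n\sum_iA(v,X_i)-\mathbb EA(v).$$
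By Fubini's theorem, (6) holds with $(G,D)$ in place of $(\phi,A)$. Put $\theta=(M+\sigma/\delta)^{-1}$ and $\lambda=n\theta/4$.

*Step 1: one point and one pair of directions.* Since $e^s\le1+s+\frac12s^2e^{|s|}$ and $\theta\le1/M$, condition (7) gives
$$\mathbb Ee^{\theta\xi}\le1+\theta\,\mathbb E\xi+\tfrac12\theta^2\sigma^2\le\exp\big(\theta\,\mathbb E\xi+\tfrac12\theta^2\sigma^2\big).$$
For $|a|,|b|\le2$, the variable $\lambda a^\top D(v)b$ is a sum of $n$ independent copies of $\theta(\xi-\mathbb E\xi)$, where $\xi=(a/2)^\top A(v)(b/2)$. As $\theta\sigma\le\delta$,
$$\mathbb Ee^{\lambda a^\top D(v)b}\le e^{(p+t)/2}.$$

*Step 2: all directions.* Let $\Omega=\{(a,b):|a|,|b|\le2\}$. Choose unit vectors $a_0,b_0$ with $a_0^\top D(v)b_0=\|D(v)\|$, and let $S\subset\Omega$ be the product of the unit balls centred at $a_0$ and $b_0$. By bilinearity, the average of $a^\top D(v)b$ over $S$ is $\|D(v)\|$. The volume ratio is $2^{m+p}\le4^p$, so (8) gives
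$$e^{\lambda\|D(v)\|}\le4^p\operatorname{av}_\Omega e^{\lambda a^\top D(v)b}.$$
By Step 1 and Fubini's theorem, the random variable
$$W=\operatorname{av}_Be^{\lambda\|D\|}$$
has mean at most $4^pe^{(p+t)/2}$. By Markov's inequality, with probability at least $1-e^{-t}$,
$$p+\log W\le p+p\log4+\tfrac12(p+t)+t\le3(p+t).\tag{9}$$

*Step 3: all points.* This step is deterministic. Fix $v\in B$. For $0<s\le1$, the ball $B_s=(1-s)v+sB$ lies in $B$ and has volume $s^p\operatorname{vol}B$. Average (6) over $z\in B$, use $|z-v|\le2r$, and apply (8) to $B_s\subset B$:
$$\begin{aligned}\lambda\,|G(v)-\operatorname{av}_BG|&\le2r\int_0^1\operatorname{av}_{B_s}\big(\lambda\|D\|\big)\,ds\\&\le2r\int_0^1\Big(\log W+p\log\frac1s\Big)ds=2r\,(\log W+p).\end{aligned}$$
The same bound holds at the point $0$, where $G(0)=0$. Hence, on the event (9),
$$\sup_B|G|\le\frac{12r(p+t)}\lambda=\frac{48r\delta^2}\theta=48r(\sigma\delta+M\delta^2).\qquad\square$$

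To check (7) we use the following fact, obtained by integrating the tail. If $Y\ge0$ and $\mathbb P(Y\ge s)\le Ne^{-s}$ for all $s>0$, then
$$\mathbb E\,Y^2e^{Y/2}\le N\int_0^\infty s^2e^{s/2}e^{-s}\,ds=16N.\tag{10}$$

## 3. Proof of Theorem 1

Let $T$ have density $K$ and be independent of $(x,\varepsilon)$. Put $\psi=\mathcal K_h-\tau$, so that $|\psi|\le1$. The function $\ell_h(s)=\mathbb E\rho_\tau(s+hT)$ is convex, with derivative $-\psi(-s)$.

Use the coordinates $v=\Sigma^{1/2}(\beta-\beta^*)$. Then $\hat v=\Sigma^{1/2}(\hat\beta-\beta^*)$ minimizes the convex function
$$L(v)=\frac1n\sum_i\{\ell_h(\varepsilon_i-w_i^\top v)-\ell_h(\varepsilon_i)\},$$
whose gradient is
$$g(v)=\frac1n\sum_i\psi(w_i^\top v-\varepsilon_i)\,w_i .$$
Write $\bar g=\mathbb Eg$ and $H=\Sigma^{-1/2}J_h\Sigma^{-1/2}$. In this notation, $R=H\hat v+g(0)$.

Condition (4) and $\underline f^2\le l_0$ give $\underline fr\le1/2$. By the definition of $r$,
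$$\delta\le1,\qquad h^2\le(4l_0\kappa_2)^{-1}.\tag{11}$$

### 3.1 Expectations

Given $x$, let $F$ be the distribution function of $\varepsilon$. Let
$$F_h(s)=\mathbb E_TF(s-hT),\qquad f_h(s)=\mathbb E_Tf(s-hT)$$
be the distribution function and density of $\varepsilon+hT$. Then
$$\bar g(v)=\mathbb E[\{F_h(w^\top v)-\tau\}w],\qquad H=\mathbb E[f_h(0)ww^\top].$$
Both $f$ and $f_h$ are $l_0$-Lipschitz, $F(0)=\tau$, and $\mathbb ET=0$. Therefore
$$|F_h(0)-\tau|\le\tfrac12l_0\kappa_2h^2,\qquad|f_h(0)-f(0)|\le l_0\kappa_1h,\qquad|F_h(s)-F_h(0)-f_h(0)s|\le\tfrac12l_0s^2.$$
Test against unit vectors, and use $\mathbb Eww^\top=I$ and Hölder's inequality. The three estimates give, respectively,
$$|\bar g(0)|\le\tfrac12l_0\kappa_2h^2,\tag{12}$$
$$\|H-\Sigma^{-1/2}J\Sigma^{-1/2}\|\le l_0\kappa_1h,\qquad H\succeq(\underline f-l_0\kappa_1h)I,\tag{13}$$
$$|\bar g(v)-\bar g(0)-Hv|\le\tfrac12l_0m_3|v|^2.\tag{14}$$

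### 3.2 Part (a): apply the lemma to the loss

Take $X=(x,\varepsilon)$, $m=1$, and
$$\phi(v)=\ell_h(\varepsilon-w^\top v)-\ell_h(\varepsilon),\qquad A(v)=\psi(w^\top v-\varepsilon)\,w^\top .$$
Here $|\xi|\le|b^\top w|$. By (SE) and (10) with $Y=|b^\top w|/\upsilon_0$, condition (7) holds with $M=2\upsilon_0$ and $\sigma=6\upsilon_0$. Since $\delta\le1$, Lemma 2 gives, with probability at least $1-e^{-t}$,
$$\sup_B|L-\mathbb EL|\le384\,\upsilon_0\delta r .$$

For $|v|=r$, the bounds (12)–(14), condition (4) and the definition of $r$ give
$$\begin{aligned}\mathbb EL(v)=\int_0^1v^\top\bar g(sv)\,ds&\ge-\tfrac12l_0\kappa_2h^2r+\tfrac12(\underline f-l_0\kappa_1h)r^2-\tfrac16l_0m_3r^3\\&\ge r\big(\tfrac14\underline fr-\tfrac12l_0\kappa_2h^2\big)=400\,\upsilon_0\delta r .\end{aligned}$$
So $L>0$ on the sphere $|v|=r$. Since $L$ is convex and $L(0)=0$, it is also positive outside $B$. Every minimizer therefore lies in $B$.

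### 3.3 Part (b): apply the lemma to the gradient

Take $m=p$ and
$$\phi(v)=\{\psi(w^\top v-\varepsilon)-\psi(-\varepsilon)\}w,\qquad A(v)=K_h(w^\top v-\varepsilon)\,ww^\top .$$
Identity (6) holds because $\psi$ is an indefinite integral of $K_h$. Also $\|A(v)\|\le\kappa_u|w|^2/h$, which is integrable.

Put $k=K_h(w^\top v-\varepsilon)$ and $Y=|a^\top w|\,|b^\top w|/(2\upsilon_1^2)$, so that $|\xi|=2\upsilon_1^2kY$. If $Y\ge s$, then one of $|a^\top w|$ and $|b^\top w|$ is at least $\upsilon_1\sqrt{2s}$. Thus (SG) gives $\mathbb P(Y\ge s)\le4e^{-s}$. Moreover,
$$0\le k\le\frac{\kappa_u}h,\qquad\mathbb E[k^2\mid x]\le\frac{\kappa_u}hf_h(w^\top v)\le\frac{\kappa_u\bar f}h .$$
With $M=4\upsilon_1^2\kappa_u/h$ we have $|\xi|/M\le Y/2$. Conditioning on $x$ and using (10),
$$\mathbb E\,\xi^2e^{|\xi|/M}\le4\upsilon_1^4\,\frac{\kappa_u\bar f}h\;\mathbb E\,Y^2e^{Y/2}\le\frac{256\,\upsilon_1^4\kappa_u\bar f}h=:\sigma^2 .$$
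By Lemma 2, with probability at least $1-e^{-t}$,
$$\sup_{v\in B}|g(v)-g(0)-\bar g(v)+\bar g(0)|\le768\,\upsilon_1^2\,r\Big(\sqrt{\kappa_u\bar f}\;\eta+\kappa_u\eta^2\Big).\tag{15}$$

Intersect this event with the event in (a), so that $\hat v\in B$. Since $g(\hat v)=0$,
$$-R=\{g(\hat v)-g(0)-\bar g(\hat v)+\bar g(0)\}+\{\bar g(\hat v)-\bar g(0)-H\hat v\}.$$
Now (15) and (14) give (5).

### 3.4 Part (c): the original form

Under (1), using $m_3\ge1$ and $\kappa_1\le\sqrt{\kappa_2}$,
$$l_0(\kappa_1h+m_3r)\le l_0\big(\sqrt{\kappa_2}\,c_2+1600\,c_2/c_1+2l_0\kappa_2c_2^2\big)\underline f .$$
This gives (4) when $c_2$ is small.

By (1) and (11), both $h$ and $\eta^2\le\delta/h\le\underline f/(c_1\upsilon_0)$ are bounded by constants. Also $r\le C(\delta+h^2)$ and $m_3\le96\upsilon_1^3$. So (5) yields
$$|R|\le C(\delta+h^2)(\delta h^{-1/2}+\delta+h^2)\le C'(\delta^2h^{-1/2}+\delta h^{3/2}+h^4),$$
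which is (3). By (13), replacing $J_h$ with $J$ changes $R$ by at most $l_0\kappa_1hr\le C(h\delta+h^3)$. Since $h$ is bounded, this gives the version with $J$. The proof of Theorem 1 is complete. $\square$

## 4. Normal approximation and the bootstrap

In this section we assume (SG), take $n\ge2$, and put $q=p+\log n$. Constants may also depend on $\tau$. Write $d_K$ for the Kolmogorov distance between laws.

We use the classical Berry–Esseen theorem [12, Section XVI.5]: if $Z_1,\dots,Z_n$ are independent and centred with total variance $s^2>0$, then
$$d_K\Big(\sum_iZ_i,\;N(0,s^2)\Big)\le6s^{-3}\sum_i\mathbb E|Z_i|^3 .$$

For $a\ne0$, define
$$\zeta=\{\tau-\mathcal K_h(-\varepsilon)\}\,a^\top J_h^{-1}x,\qquad\sigma_h^2=\mathbb E\zeta^2,$$
and let $\zeta_i$ be the value of $\zeta$ at the $i$th observation.

**Corollary 3** (Theorem 4.3 of [1]). *Assume (1) with $t=\log n$ and $c_2$ as in Theorem 1(c). Uniformly in $a\neq 0$,*
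$$d_K\big(\sqrt n\,a^\top(\hat\beta-\beta^*),\,N(0,\sigma_h^2)\big)\le C\Big(\frac q{\sqrt{nh}}+\sqrt n\,h^2\Big)$$
*and*
$$\Big|\frac{\sigma_h^2}{a^\top J_h^{-1}\Sigma J_h^{-1}a}-\tau(1-\tau)\Big|\le2\bar f\kappa_1h .$$
*Suppose also that $\kappa_4<\infty$ and that $f''(\cdot\mid x)$ is $l_2(x)$-Lipschitz, with $\mathbb E\,l_2(x)^2<\infty$. After adding $\frac12\kappa_2h^2J_h^{-1}\mathbb E[f'(0\mid x)x]$ to $\hat\beta$, the first bound improves to*
$$C\big(q/\sqrt{nh}+\sqrt q\,h^{3/2}+\sqrt n\,h^4\big),$$
*where $C$ now depends also on $\kappa_4$ and $\mathbb E\,l_2(x)^2$.*

The condition $\kappa_4<\infty$ is also used in the proof in [1].

*Proof.* The matrix $J_h$ is invertible by (4) and (13). Scale $a$ so that $u=\Sigma^{1/2}J_h^{-1}a$ is a unit vector. Then $\zeta=-\psi(-\varepsilon)u^\top w$ and
$$a^\top(\hat\beta-\beta^*)=\frac1n\sum_i\zeta_i+u^\top R .$$
We have $\mathbb E|\zeta|^3\le m_3$, and (12) gives $|\mathbb E\zeta|\le\frac12l_0\kappa_2h^2$.

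The variable $\psi_0=1\{\varepsilon<0\}-\tau$ has conditional second moment $\tau(1-\tau)$, and
$$\mathbb E\big[\,|\psi(-\varepsilon)-\psi_0|\;\big|\;x\big]\le\bar f\int_{\mathbb R}\mathbb P(hT>|s|)\,ds=\bar f\kappa_1h .$$
Both $\psi(-\varepsilon)$ and $\psi_0$ lie in $[-1,1]$, so the bound for $\sigma_h^2$ follows.

The bounds on $d_K$ are trivial when $h$ exceeds a fixed constant. We may therefore assume $h\le1$ and $\operatorname{var}\zeta\ge\tau(1-\tau)/2$. Since $\sigma_h^2-\operatorname{var}\zeta=O(h^4)$, the Berry–Esseen theorem gives
$$d_K\Big(n^{-1/2}\sum_i(\zeta_i-\mathbb E\zeta),\;N(0,\sigma_h^2)\Big)\le C(n^{-1/2}+h^4).$$
This normal law has a bounded density, and (3) fails with probability at most $2/n$. Hence, for every real $\mu$,
$$d_K\big(\sqrt n\{a^\top(\hat\beta-\beta^*)-\mu\},\,N(0,\sigma_h^2)\big)\le C\Big(\frac q{\sqrt{nh}}+\sqrt q\,h^{3/2}+\sqrt n\,h^4+\sqrt n\,|\mathbb E\zeta-\mu|\Big).$$

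For the first claim, take $\mu=0$ and use $\sqrt q\,h^{3/2}\le\sqrt q\,h^{3/4}\le q/\sqrt{nh}+\sqrt n\,h^2$.

For the last claim, Taylor's formula and $\mathbb ET=\mathbb ET^3=0$ give
$$\big|F_h(0)-\tau-\tfrac12\kappa_2h^2f'(0)\big|\le\kappa_4l_2(x)h^4/24 .$$
So $\mu=-\frac12\kappa_2h^2\,\mathbb E[f'(0\mid x)u^\top w]$ satisfies $|\mathbb E\zeta-\mu|\le Ch^4$. $\square$

With $h\asymp(q/n)^{2/5}$, the first bound is $O(q^{4/5}n^{-3/10})$. It tends to zero when $p^{8/3}=o(n)$.

Now let $e_1,\dots,e_n$ be independent uniform signs, independent of the data. Let $\hat\beta^\flat$ minimize $\sum_i(1+e_i)\ell_h(y_i-x_i^\top\beta)$, and let $\mathbb P^*$ denote probability given the data.

**Corollary 4.** *Keep the constants in the assumptions fixed. Let $h\asymp(q/n)^{2/5}$, with $q/n$ sufficiently small. With probability at least $1-4/n$, the data are such that*
$$\Big|\Sigma^{-1/2}J_h(\hat\beta^\flat-\hat\beta)-\frac1n\sum_ie_i\{\tau-\mathcal K_h(-\varepsilon_i)\}w_i\Big|\le C\Big(\frac qn\Big)^{4/5}\tag{16}$$
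*holds with $\mathbb P^*$-probability at least $1-1/n$. If $p^{8/3}=o(n)$, then for any deterministic $a=a_n\ne0$,*
$$\sup_s\Big|\mathbb P\big(\sqrt n\,a^\top(\hat\beta-\beta^*)\le s\big)-\mathbb P^*\big(\sqrt n\,a^\top(\hat\beta^\flat-\hat\beta)\le s\big)\Big|\to0\quad\text{in probability.}$$

By comparison, Theorem 4.5 of [1] assumes a Lipschitz kernel and has two further terms in (16). It gives bootstrap consistency under $p^{8/3}(\log n)^{5/3}=o(n)$.

*Proof.* Repeat Section 3 with $X_i=(x_i,\varepsilon_i,e_i)$, multiplying the $i$th summands by $1+e_i\in\{0,2\}$. The loss stays convex, the expectations in Section 3.1 are unchanged, and $\sigma$ and $M$ at most double. So Theorem 1 holds for $\hat\beta^\flat$ under the joint law, with $\upsilon_0,\upsilon_1$ doubled and with weights $1+e_i$ in the linear term.

Take $t=2\log n$. Condition (1) holds because $q/n$ is small. Subtracting the expansions of $\hat\beta^\flat$ and $\hat\beta$ shows that (16) fails with joint probability at most $4/n^2$. Markov's inequality, applied to the conditional failure probability, proves the first claim.

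For the second claim, scale $a$ as in the proof of Corollary 3. If $p^{8/3}=o(n)$, the right side of (16) is $o(n^{-1/2})$. On the event (16),
$$\sqrt n\,a^\top(\hat\beta^\flat-\hat\beta)=n^{-1/2}\sum_ie_i\zeta_i+o(1).$$
Since $\mathbb E\zeta^4\le C$, we have $n^{-1}\sum_i\zeta_i^2=\sigma_h^2+o_{\mathbb P}(1)$ and $n^{-3/2}\sum_i|\zeta_i|^3=o_{\mathbb P}(1)$. Also $\sigma_h^2\to\tau(1-\tau)$. Applying the Berry–Esseen theorem given the data, the bootstrap law is within Kolmogorov distance $o_{\mathbb P}(1)$ of $N(0,\sigma_h^2)$. By Corollary 3, the sampling law is within $o(1)$ of the same normal law. $\square$
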